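# Lawrence representations at algebraic parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lawrence–Krammer representation of the braid group on $n$ strands has two parameters, $q$ and $t$. By a theorem of Krammer, it stays faithful when $q$ is fixed at any real number between $0$ and $1$. We show that $t$ cannot be fixed at any algebraic number: for $n$ large, a kernel appears, even if $q$ remains an indeterminate. The same holds for each of the higher Lawrence representations, and for their restrictions to the Artin groups of type $\mathrm C$.

**Keywords:** Artin group, BMW algebra, braid group, faithful representation, Lawrence–Krammer representation, real place, Verma module

## 1. Introduction

Bigelow [2] and Krammer [16] proved that the braid group $B_n$ is linear by showing that the Lawrence–Krammer representation is faithful. This representation is a module for the BMW algebra [26]. Its extension to Artin groups of spherical type [7, 9] led to BMW and Brauer algebras of other Coxeter types [4, 5], including the Brauer algebras of type $\mathrm C$ of Cohen, Liu and Yu [6].

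These proofs of faithfulness need a transcendental parameter, and it is not known whether all braid groups have faithful representations over number fields. The natural approach is to give $q$ and $t$ algebraic values, and Krammer's theorem already allows this for $q$. In this paper we show that no algebraic value of $t$ works for all $n$.

Write $L_{n,m}(q,t)$ for the Lawrence representation [18] of $B_n$ on the twisted homology of the space of $m$ points in a punctured disc. It is the reduced Burau representation for $m=1$ and the Lawrence–Krammer representation for $m=2$. Over $\mathbb Z[q^{\pm1},t^{\pm1}]$ it is faithful for every $m\ge2$; see Zheng [25]. We normalize the parameters so that a generator has eigenvalues $1,-q,tq^2$ on $L_{n,2}$. Other conventions invert them or change a sign, which does not affect the main result.

**Theorem 1.1.** *Let $\tau$ be a nonzero algebraic number and let $m\ge1$. For every sufficiently large $n$, there is a nontrivial braid in $B_n$ that lies in the kernel of $L_{n,m}(q,\tau)$ for all $q\in\mathbb C^\times$.*

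As in [8], the Artin group of type $\mathrm C_n$ is viewed as the group of symmetric braids in $B_{2n}$.

**Corollary 1.2.**

1. *No specialization of the Lawrence–Krammer representation over a number field is faithful for all $n$.*
2. *Let $q$ be a real algebraic number with $0<q<1$, and let $t\in\mathbb C^\times$. Then $L_{n,2}(q,t)$ is faithful for all $n$ if and only if $t$ is transcendental.*
3. *For $\tau$ and $m$ as in the theorem and $n$ large, the restriction of $L_{2n,m}(q,\tau)$ to the Artin group of type $\mathrm C_n$ is unfaithful for every $q$.*

For $m=1$, the theorem is Moody's result [24] that the Burau representation is unfaithful, sharpened in [21, 1]. From these papers we take the idea of obtaining a kernel from two crossing subsurfaces whose algebraic interaction vanishes. We also use the bowling ball description of braid matrices, due to Jones [14] for one ball and to Bigelow [3] for several.

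The main difficulty lies with positive real values of $\tau$. The proofs of Bigelow and Krammer rest on the fact that certain leading terms all have the same sign, and one might expect this to persist for small positive $t$. We show that it fails once there are enough strands, and we turn this failure into an exact cancellation. The number of strands depends on $\tau$, so the problem of a faithful algebraic specialization for a given large $n$ is not settled here.

Section 2 sets up the representations. Section 3 introduces matrix coefficients called transmissions, which can be multiplied and, with some restrictions, added. Section 4 relates transmissions to kernels. Section 5 shows that they cannot all be positive at any place of the field $\mathbb Q(\tau)(q)$. Theorem 1.1 is proved in Section 6, which ends with some further consequences.

The case $m=2$, $\tau=\frac12$ shows the mechanism. A braid with a marked entrance and exit gives a pair $(y_1,y_2)$, the weights with which one ball and two balls pass from the entrance to the exit. Connecting braids in series multiplies these pairs. Connecting them in parallel gives, at $q=0$,
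$$(x_1+y_1,\ x_2+(1+t)x_1y_1+y_2).$$
Two trivial strands in parallel yield $(2,3+t)$, and $L$ copies of this in series yield $(2^L,(3+t)^L)$. We put the result in parallel with a copy of itself whose first coordinate has been negated, at the cost of a factor $t^{-3}$ in the second. The new second coordinate is
$$(1+t^{-3})(3+t)^L-(1+t)4^L .$$
This is positive when $t$ is a positive infinitesimal, as in Krammer's proof. At $t=\frac12$ it is negative for $L\ge14$.

## 2. Definitions

Put $R=\mathbb Z[q^{\pm1},t^{\pm1}]$, and let $x\mapsto\bar x$ be the automorphism inverting $q$ and $t$. We write $(x;t)_i=(1-x)(1-xt)\cdots(1-xt^{i-1})$ and $[a]=1+t+\dots+t^{a-1}$. The Gaussian binomial coefficient in $t$ is denoted by ${a\brack i}$. In a product of braids, the rightmost factor acts first.

**Definition 2.1.** Let $W_n$ be the free $R$-module on the *states* $|a_1,\dots,a_n\rangle$, where $a_p\ge0$ is the number of balls in position $p$. Let $W_n^m$ be the span of the states with $m$ balls. The generator $\sigma_p$ acts on positions $p,p+1$ by
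$$\sigma|a,c\rangle=\sum_{i=0}^a{a\brack i}(qt^c;t)_i\,(qt^c)^{a-i}\,|c+i,\,a-i\rangle. \tag{2.1}$$

This is the braiding on a tensor power of the generic Verma module $V$ of $U_v(\mathfrak{sl}_2)$. Indeed, the formula of Jackson and Kerler [13, §2], with highest weight parameter $s$, becomes (2.1) if we put $q=s^{-2}$, $t=v^2$ and
$$|a_1,\dots,a_n\rangle=s^{\sum pa_p}\,t^{\sum_{p<p'}a_pa_{p'}}\Big(\prod_p[a_p]!\Big)\,v_{a_1}\otimes\dots\otimes v_{a_n}.$$
So $B_n$ acts on $W_n^m$. Over $\mathbb Q(q,t)$, the representation $L_{n,m}$ is isomorphic to the subspace of highest weight vectors in $W_n^m$; see [13] for $m=2$ and [15, 23] in general.

Formula (2.1) has the following description. At a crossing $\sigma$, the upper strand moves to the right and its balls pass over the lower strand one at a time. If the lower strand currently holds $c$ balls, the next ball stays up with weight $qt^c$ and falls with weight $1-qt^c$. At a crossing $\sigma^{-1}$, the upper strand moves to the left and the same rule applies with barred weights. To see that these operations are inverse, send the balls back in the opposite order and use $(1-x)+x(1-x^{-1})=0$.

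We use three consequences repeatedly.

- **(B1)** A crossing whose upper strand is empty only exchanges the two positions, with weight $1$.
- **(B2)** If the lower strand is empty after a crossing, it was empty before. The weight is then $q^{\pm a}$ for $\sigma^{\pm1}$, where $a$ is the number of balls on the upper strand.
- **(B3)** Reversing the order of the positions and replacing each $\sigma_p$ by $\sigma_{n-p}^{-1}$ replaces every matrix entry by its bar.

**Lemma 2.2.**

1. *Suppose a cable of parallel strands passes to the right over a cable of $k$ strands. Then the total numbers of balls in the two cables obey (2.1) with $q$ replaced by $q^k$.*
2. *For each $j\ge1$, there is a polynomial $e$ over $\mathbb Q(q,t)$ such that $e(\sigma)$ vanishes on $W_2^i$ for $i<j$ and is a projection of rank one on $W_2^j$, with all matrix entries nonzero.*

*Proof.* (1) Follow the balls one at a time. If the lower strands hold $c_1,\dots,c_k$ balls, the next ball passes over all of them with weight $q^kt^{c_1+\dots+c_k}$. The weights of its possible falls add up to one minus this number.

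(2) The module $V\otimes V$ is a direct sum of Verma modules, one generated in each $W_2^i$. On these, $\sigma$ acts by the distinct scalars $(-1)^iq^it^{i(i-1)/2}$. Let $e$ take the value $1$ at the scalar with $i=j$ and $0$ at those with $i<j$. On $W_2^j$, the image of $e(\sigma)$ is the kernel of the raising operator, and its kernel is the image of the lowering operator. Both conditions are two-term recursions with nonzero coefficients. Hence a vector spanning the image, and a linear form defining the kernel, have no zero coordinates. ∎

We need two facts about $B_n$, for $n\ge3$.

- **(G1)** Two pure braids either commute or freely generate a free group (Leininger and Margalit [19]).
- **(G2)** A noncentral normal subgroup contains a pseudo-Anosov braid and a nonabelian free group. The intersection of two noncentral normal subgroups is noncentral (see Long [20] and Ivanov [12]).

**Definition 2.3.** Fix a nonzero algebraic number $\tau$, with primitive minimal polynomial $P\in\mathbb Z[t]$. Let $K=\mathbb Q(\tau)(q)$ be the residue field of the discrete valuation ring $R_{(P)}$. By $N_n^m$ we denote the group of braids in $B_n$ acting trivially on $W_n^j\otimes K$ for all $j\le m$.

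Clearly $N_n^m$ is normal, $N_n^0=B_n$, and $N_n^m\subseteq N_{n+1}^m$. The full twist has the eigenvalue $q^n$ on $W_n^1$. So, for $n\ge3$, the group $N_n^m$ is noncentral whenever it is nontrivial.

**Lemma 2.4.** *Suppose $N_n^m\ne1$ with $n\ge3$. For each $n'\ge n$, some nontrivial element of $B_n\subseteq B_{n'}$ acts trivially on $L_{n',m}(q,\tau)$ for all $q\in\mathbb C^\times$.*

*Proof.* By the Brauer–Nesbitt theorem for $R_{(P)}$, the composition factors of $L_{n',m}\otimes K$ occur in $W_{n'}^m\otimes K$. So $N_n^m$ acts unipotently on $L_{n',m}\otimes K$, and some term of its derived series acts trivially. This term is nontrivial by (G2). As $R/(P)$ embeds in $K$, it acts trivially modulo $P$. ∎

## 3. Transmissions

For $\beta\in B_{n'}$ and $n\le n'$, the *compression* of $\beta$ to $W_n$ is the matrix of its entries between states in which all positions beyond $n$ are empty.

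**Lemma 3.1.** *A product of compressions to $W_n$ is a compression.*

*Proof.* Give the second braid its own extra strands, initially at the far right. After the first braid has acted, move these empty strands over the extra strands of the first braid, so that they follow position $n$. By (B1), this has weight $1$. Now apply the second braid. Balls left on the first set of extra strands never return, so the matrices multiply. ∎

**Definition 3.2.** Let $\beta\in B_r$ and let $p,p'$ be positions. The *transmission* of $\beta$ from $p$ to $p'$ is the sequence $y=(y_m)_{m\ge0}$ in $R$, where $y_m$ is the matrix entry of $\beta$ from the state with $m$ balls, all in position $p$, to the state with $m$ balls, all in position $p'$.

Sequences are multiplied componentwise. Put
$$\varepsilon=(q^m)_m,\qquad \theta=\big((-1)^mt^{-m(m-1)/2}\big)_m,\qquad H_k=\big((q^k;t)_m\big)_m,\qquad U_k=H_1H_k .$$
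Then
$$\bar H_k=\theta\varepsilon^{-k}H_k. \tag{3.1}$$
Let $T_1$ be the set of transmissions from the first position to itself, over all braids on any number of strands. By (B3), $\bar T_1$ is the set of transmissions from the last position to itself. Finally, let $T=\bigcup_{a\in\mathbb Z}\varepsilon^aT_1$.

**Lemma 3.3.**

1. *$T_1$ is a monoid containing $\varepsilon^{-1}$ and $H_1$.*
2. *Every transmission lies in $T$, and $\bar T=T$. Up to a power of $\varepsilon$, each element of $T$ is the transmission from $1$ to $r$ of a braid on $r\ge2$ strands.*
3. *If $y\in T$, then $\varepsilon^{-a}y\in T_1$ and $\varepsilon^ay\in\bar T_1$ for all large $a$.*
4. *If $y\in T_1$ and $k\ge1$, then $U_k\,y(q^k,t)\in T_1$. In particular, $U_k\in T_1$.*

*Proof.* (1) Apply Lemma 3.1 with $n=1$. The braids $\sigma_1^{-2}$ and $\sigma_1$ give $\varepsilon^{-1}$ and $H_1$.

(2) The entrance can be moved to any position by passing the loaded strand under empty ones, with weight $1$. The exit can be moved by passing its strand over the others. By (B2), each such step contributes $\varepsilon^{\pm1}$.

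(3) This follows from (1) and (2), applied to $y$ and $\bar y$.

(4) Let $y$ come from $\beta$. First pass a single loaded strand to the right over a cable of $k$ strands, and let all balls fall. Next apply the $k$-fold cable of $\beta$. Finally, pass the first cable to the right over a new single strand, and let all balls fall. Between these steps, bring in new strands as in Lemma 3.1. By Lemma 2.2(1), the three steps contribute $H_k$, $y(q^k,t)$ and $H_1$. ∎

By (3.1), the monoid $T$ also contains $\theta H_1$. For sequences $x$ and $y$, define
$$(x\boxplus y)_m=\sum_{i=0}^m{m\brack i}(q;t)_i\,(qt^{m-i};t)_i\;x_i\,y_{m-i}. \tag{3.2}$$

**Proposition 3.4.**

1. *If $x\in\bar T_1$ and $y\in T_1$, then $x\boxplus y\in T$.*
2. *For all $x,y\in T$, there is $k\ge1$ such that $(\theta^2U_kx)\boxplus(U_ky)\in T$.*

*Proof.* (1) Realize $x$ by a braid $\beta$ on positions $1,\dots,r$, with entrance and exit at $r$. Realize $\varepsilon^{-1}y$ by a braid $\beta'$ on the positions beyond $r$, with entrance and exit at $r+1$. Consider the transmission of $\sigma_r\beta\beta'\sigma_r$ from $r$ to $r$.

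At the first crossing, $i$ of the $m$ balls fall, with weight ${m\brack i}(q;t)_iq^{m-i}$. The braids $\beta$ and $\beta'$ contribute $x_i$ and $q^{-(m-i)}y_{m-i}$. At the last crossing, all $i$ balls must fall onto a strand holding $m-i$ balls, which has weight $(qt^{m-i};t)_i$. Summing over $i$ gives (3.2).

(2) Choose $a\ge1$ with $\varepsilon^ax\in\bar T_1$ and $\varepsilon^{-a}y\in T_1$, and put $k=2a-1$. By (3.1), we have $\theta^2\varepsilon^{-2a}U_k=\bar U_k\in\bar T_1$. Therefore
$$\varepsilon^{-a}\theta^2U_kx\in\bar T_1,\qquad \varepsilon^{-a}U_ky\in T_1 .$$
Apply (1), and note that a common power of $\varepsilon$ factors out of (3.2). ∎

**Example 3.5.** As $\theta H_1=\varepsilon\bar H_1\in\bar T_1$, the sequence $\zeta=(\theta H_1)\boxplus H_1^3$ lies in $T$. From (3.2) we find
$$\zeta_1=0,\qquad \zeta_2=t^{-1}(1-t^2)(1-q)^3(1-qt)(1-q^2t).$$

**Lemma 3.6.** *If $\tau$ is a root of unity of order $d\le m$, then $\zeta_m$ vanishes in $K$.*

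*Proof.* Write each nonnegative integer as $a=da'+a''$ with $0\le a''<d$. At $t=\tau$ we have ${a\brack i}=\binom{a'}{i'}{a''\brack i''}$ and $(x;t)_d=1-x^d$. So the coefficient in (2.1) vanishes unless $i''\le a''$, and in that case it equals
$$\binom{a'}{i'}(1-q^d)^{i'}q^{d(a'-i')}\cdot{a''\brack i''}(qt^{c''};t)_{i''}(qt^{c''})^{a''-i''}.$$
The same holds, with bars, for $\sigma^{-1}$.

It follows that the sum of the residues $a_p''$ of a state never increases. In a transmission of $m$ balls this sum is $m''$ at both ends, so it is constant and no carry occurs. The quotients and the residues therefore evolve independently. The quotients follow (2.1) with parameters $(q^d,1)$, for which the balls do not interact. Hence, for every $y\in T$,
$$y_m(q,\tau)=y_1(q^d)^{m'}\,y_{m''}(q,\tau).$$
Now use $\zeta_1=0$ and $m'\ge1$. ∎

## 4. Transmissions and kernels

We first show how a vanishing transmission produces a kernel.

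**Proposition 4.1.** *Let $m\ge1$ and suppose $N_k^{m-1}\neq1$ for some $k$. Suppose that $y\in T$ satisfies $y_m=0$ in $K$, while $y_j\ne0$ in $R$ for some $j\ge1$. Then $N_n^m\ne1$ for some $n$.*

*Proof.* We may assume $k\ge3$. By (G2), the group $N_k^{m-1}$ contains a pure pseudo-Anosov braid $\kappa$. By Lemma 3.3(2), we may assume that $y$ is the transmission from $1$ to $r$ of some $\beta\in B_r$ with $r\ge2$.

Put $l=k+r-1$ and $n=l+k-1$. Inside $B_n$, let $\beta$ act on positions $k,\dots,l$. Let $a$ be the copy of $\kappa$ on positions $1,\dots,k$, and let $\kappa'$ be its copy on positions $l,\dots,n$. Put $b=\beta^{-1}\kappa'\beta$. Both $a$ and $b$ are pure braids in $N_n^{m-1}$.

*The group $\langle a,b\rangle$ has metabelian image on $W_n^m\otimes K$.* The operator $a-1$ kills each state with fewer than $m$ balls in positions $1,\dots,k$. So its image $Y$ is contained in the span of the states supported on these positions. Likewise, $\kappa'-1$ kills each state not supported on positions $l,\dots,n$.

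The braid $\beta$ can carry a state supported on $1,\dots,k$ to one supported on $l,\dots,n$ only by taking all $m$ balls from $k$ to $l$. The weight of this is $y_m=0$. Thus $b$ acts trivially on $Y$, while $a$ acts trivially on the quotient by $Y$. The commutator subgroup acts trivially on both, so the second derived subgroup lies in $N_n^m$.

*The braids $a$ and $b$ do not commute.* Suppose they do. They are supported, and pseudo-Anosov, on discs $D$ and $D'$, respectively. Then $b$ preserves the canonical reduction curve $\partial D$ of $a$, so this curve can be isotoped off $D'$. The disc $D'$ contains the last puncture, which is not in $D$. Hence $D$ and $D'$ are disjoint up to isotopy. In particular, $\sigma_{k-1}$ commutes with $\beta^{-1}\sigma_l\beta$.

Now work on $W_n^j\otimes\mathbb Q(q,t)$, with $e$ as in Lemma 2.2(2). The operators $e(\sigma_{k-1})$ and $e(\sigma_l)$ have rank one. Their images are spanned by vectors $w$ and $w'$, supported on positions $k-1,k$ and $l,l+1$, respectively. Since $y_j\ne0$, the vector $\beta^{-1}e(\sigma_l)\beta w$ is a nonzero multiple of $\beta^{-1}w'$. It therefore involves the state with all $j$ balls in position $l+1$, and is not a multiple of $w$. This contradicts the fact that $\beta^{-1}e(\sigma_l)\beta$ commutes with $e(\sigma_{k-1})$.

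By (G1), the group $\langle a,b\rangle$ is free of rank two. So its second derived subgroup is nontrivial. ∎

Conversely, the action of $N_n^{m-1}$ on $W_n^m$ can be read off from transmissions.

**Lemma 4.2.** *Suppose $\tau$ is not a root of unity of order at most $m$. For each $n$, there is a finite set $\mathcal L$ of linear forms on $\operatorname{End}(W_n^m\otimes K)$, spanning the dual space, with the following property. For all $g\in N_n^{m-1}$ and $\Lambda\in\mathcal L$, there is $y\in T$ such that, in $K$,*
$$y_1=\dots=y_{m-1}=0,\qquad y_m=\Lambda(g-1).$$

*Proof.* We first show that, for every $n$, the compressions span $\operatorname{End}(W_n^m\otimes K)$. Their span is an algebra by Lemma 3.1. By (B1) and (B2), the compression of $\sigma_n^{-1}\cdots\sigma_p^{-2}\cdots\sigma_n^{-1}$ is diagonal, with entries $q^{-(a_p+\dots+a_n)}$. These operators separate the states, so the algebra contains all diagonal matrices. It then contains the matrix unit at each nonzero entry of each $\sigma_p$.

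From any state, $|m,0,\dots,0\rangle$ can be reached by letting all balls fall at $\sigma_{n-1},\dots,\sigma_1$. From there, any state can be reached by $\sigma_1,\dots,\sigma_{n-1}$, because the Gaussian binomials involved are nonzero at $\tau$. So the algebra contains all matrix units.

Write $|m\rangle$ for $|m,0,\dots,0\rangle$, and $\langle m|$ for the corresponding coordinate form. By the above, we can choose finitely many braids $\beta\in B_{n'}$ whose compressions take $|m\rangle$ to a spanning set of $W_n^m\otimes K$. We can also choose finitely many braids $\gamma$ whose compressions to $W_{n'}$ give forms $\langle m|\gamma$ spanning the dual of $W_{n'}^m\otimes K$.

Let $X\in\operatorname{End}(W_n^m\otimes K)$, extended by zero on the other states of $W_{n'}^m$. Let $Q$ be the diagonal operator with entries $q^{a_1}$. Put
$$\Lambda_{\beta,\gamma}(X)=\overline{(q;t)_m}\;\langle m|\,\gamma\,Q\,\beta^{-1}X\beta\,|m\rangle .$$
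These forms have no common zero other than $X=0$, so they span the dual space.

For $g\in N_n^{m-1}$, put $g'=\beta^{-1}g\beta$. Add a position $0$ on the left, and let $y$ be the transmission of $\gamma\sigma_0^2g'\sigma_0^{-1}$ from $1$ to $1$. If $g'$ is replaced by the identity, all balls end in position $0$. So, for $j\ge1$, we may compute $y_j$ with $g'-1$ in place of $g'$.

Over $K$, this gives zero for $j<m$. For $j=m$, it forces all balls to fall at $\sigma_0^{-1}$, which has weight $\overline{(q;t)_m}$. Position $0$ is then empty, and it must be empty again after $\sigma_0^2$. By (B1) and (B2), this contributes $Q$. Thus $y_m=\Lambda_{\beta,\gamma}(g-1)$. ∎

## 5. Failure of positivity

Throughout this section, $m\ge2$ and $\tau$ is not a root of unity of order at most $m$. Let $M\subset K^\times$ be the monoid of all nonzero values $y_m(q,\tau)$ with $y\in T$. We produce quotients of elements of $M$ that are not positive at $q=0$ and at $q=1$, and then show that these two points suffice.

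**Lemma 5.1.** *For every embedding of $\mathbb Q(\tau)$ in $\mathbb C$, some quotient of two elements of $M$ takes a finite value with negative real part at $q=0$. The same is true at $q=\infty$.*

*Proof.* Since $\bar T=T$, the second assertion is the first one for $\tau^{-1}$.

Let $T_0$ be the set of complex sequences $y(0,\tau)$, where $y\in T$ involves no negative powers of $q$. At $q=0$, the operation $\boxplus$ becomes
$$(x*y)_j=\sum_{i=0}^j{j\brack i}x_iy_{j-i},$$
and all $H_k$ become $1$. So $T_0$ is a monoid containing $\theta$. By Proposition 3.4, it contains $G=1*1$ and is closed under $(x,y)\mapsto(\theta^2x)*y$.

There is $w\in T_0$ with
$$|w_j|<|w_1|^j\qquad(2\le j\le m). \tag{5.1}$$
If $|\tau|>1$, take $w=\theta$. If $|\tau|\le1$, take $w=G$. In the latter case $w_1=2$, and each Gaussian binomial has absolute value at most the ordinary binomial. The inequality is strict for ${j\brack1}$ because $\tau\ne1$, so $|w_j|<2^j$.

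For $\eta\in\{1,\theta\}$ and $L\ge1$, define elements of $T_0$ by
$$x^{(1)}=\eta\,w^L,\qquad x^{(i+1)}=(\theta^2x^{(i)})*w^L .$$
Divide all components of degree $j$ by $w_1^{jL}$; this commutes with $*$. By (5.1), the rescaled sequence $w^L$ tends to $(1,1,0,\dots,0)$ in degrees $0,\dots,m$ as $L\to\infty$.

By induction on $i\le m$, the rescaled $x^{(i)}$ tends to zero in degrees $i+1,\dots,m$, and its component of degree $i$ tends to
$$\eta_1\prod_{j=2}^i[j]\,\theta_{j-1}^2\ne0 .$$
As $\theta_1=-1$, the quotient of the values of $x^{(m)}_m$ for the two choices of $\eta$ tends to $-1$. Take $L$ large. ∎

**Lemma 5.2.** *Suppose $N_n^{m-1}\ne1$ and $N_n^m=1$ for some $n>m$. Then some quotient of two elements of $M$ takes the value $-1$ at $q=1$.*

*Proof.* At $q=1$, balls pass over an empty strand with weight $1$ and never fall onto it. So the set of occupied strands never grows, and $W_n^m$ is filtered by the number of occupied strands. On the associated graded module, a pure braid preserves the set of occupied strands. It acts there as the braid obtained by deleting the other strands.

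Since $n>m$, it follows that the Brunnian braids, which become trivial when any one strand is deleted, act unipotently at $q=1$. They form a noncentral normal subgroup of $B_n$. By (G2), its intersection with $N_n^{m-1}$ contains a nonabelian free group. A suitable term $\Phi$ of the derived series of this free group acts trivially on $W_n^m$ at $(q,t)=(1,\tau)$.

Let $\operatorname{ord}$ denote the order of vanishing at $q=1$; for a matrix over $K$, take the minimum over its entries. Let $\mathcal L$ be as in Lemma 4.2. As $\mathcal L$ is finite and spans the dual space, there is a constant $c$ such that every nonzero matrix $X$ satisfies
$$\operatorname{ord}X-c\ \le\ \min_{\Lambda\in\mathcal L}\operatorname{ord}\Lambda(X)\ \le\ \operatorname{ord}X+c .$$

Choose $g\ne1$ so deep in the lower central series of $\Phi$ that the operator $X=g-1$ on $W_n^m\otimes K$ has order $\nu>2c$. This order is finite because $N_n^m=1$. Choose $\Lambda\in\mathcal L$ with $\operatorname{ord}\Lambda(X)\le\nu+c$. We have
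$$g^{-1}-1=-X+X^2g^{-1},\qquad \operatorname{ord}\Lambda(X^2g^{-1})\ge2\nu-c>\nu+c .$$
So $\Lambda(g^{-1}-1)/\Lambda(g-1)$ takes the value $-1$ at $q=1$. The numerator and the denominator lie in $M$ by Lemma 4.2. ∎

We now use the following theorem of Krivine [17]; see also [22, §5.4]. Let $A$ be a commutative $\mathbb Q$-algebra. Let $S\subseteq A$ contain $\mathbb Q_{\ge0}$ and be closed under addition and multiplication. Suppose that $-1\notin S$, and that for each $a\in A$ there is an integer $N$ with $N-a\in S$. Then some ring homomorphism $A\to\mathbb R$ is nonnegative on $S$.

**Proposition 5.3.** *Under the hypotheses of Lemma 5.2, some nonempty sum of elements of $M$, with repetitions allowed, is zero.*

*Proof.* Suppose not. Let $\Pi\subset K^\times$ be the set of quotients of nonempty sums of elements of $M$. It contains $\mathbb Q_{>0}$ and $q^m$, and is closed under addition, multiplication and inversion. In particular, $-1\notin\Pi$. By Lemma 3.3(4), it is also closed under the substitutions $f(q)\mapsto f(q^k)$.

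Let $S$ consist of those $f\in\Pi\cup\{0\}$ for which $N-f\in\Pi\cup\{0\}$ for some integer $N\ge0$. This set is closed under addition. It is closed under multiplication because
$$NN'-ff'=N'(N-f)+f(N'-f').$$
The ring $A=S-S$ satisfies the hypotheses of Krivine's theorem. Extend the resulting homomorphism $A\to\mathbb R$ to a place $K\to\mathbb C\cup\{\infty\}$. This place consists of an embedding of $\mathbb Q(\tau)$ in $\mathbb C$, followed by evaluation at a point $q_0\in\mathbb C\cup\{\infty\}$.

For $f\in\Pi$, the elements $1/(1+f)$ and $f/(1+f)$ lie in $S$, as their sum is $1$. So $f(q_0)\in[0,\infty]$. Applying this to $f(q^k)$, we obtain
$$f(q_0^k)\in[0,\infty]\qquad\text{for all }f\in\Pi\text{ and }k\ge1 .$$

If $|q_0|\ne1$, let $k\to\infty$. Then all elements of $\Pi$ take values in $[0,\infty]$ at $q=0$, or all do so at $q=\infty$. This contradicts Lemma 5.1.

If $|q_0|=1$, then $q^m\in\Pi$ forces $q_0^m=1$. Taking $k=m$ now contradicts Lemma 5.2. ∎

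## 6. The main theorem and further consequences

**Theorem 6.1.** *For every nonzero algebraic number $\tau$ and every $m\ge0$, the group $N_n^m$ is nontrivial for all sufficiently large $n$.*

*Proof.* It suffices to find one such $n$. We use induction on $m$, the case $m=0$ being clear. If $m=1$, or if $\tau$ is a root of unity of order at most $m$, then $\zeta_m$ vanishes in $K$ by Example 3.5 or Lemma 3.6. As $\zeta_2\ne0$ in $R$, Proposition 4.1 applies.

In the remaining case, suppose that $N_n^m=1$ for all $n$. By the induction hypothesis, the assumptions of Section 5 are satisfied. We shall construct an element of $T$ whose $m$-th component is divisible by $P$ but not by $P^2$. Proposition 4.1 then gives a contradiction. Call an element of $R$ *admissible* if it is a nonempty sum of $m$-th components of elements of $T$.

*Step 1: some admissible $f$ is divisible by $P$ but not by $P^2$.* Proposition 5.3 gives an admissible $f=f_1+\dots+f_r$ that is divisible by $P$, with summands not divisible by $P$. Suppose $f$ is divisible by $P^2$.

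Let $C\in\mathbb Z[X]$ be the primitive minimal polynomial of the algebraic number $\theta_m(\tau)$, and let $d$ be its degree. Write $C=C_+-C_-$, where $C_\pm$ have nonnegative coefficients and degree at most $d$. Since $m\ge2$, the function $C(\theta_m(t))$ has a simple zero at $t=\tau$.

Put $h=(q;t)_m$, which is not divisible by $P$. As $\theta^iH_1^d\in T$ for $0\le i\le d$, the element
$$h^d\big(C_+(\theta_m)f_1+C_-(\theta_m)(f_2+\dots+f_r)\big)=h^d\big(C_-(\theta_m)f+C(\theta_m)f_1\big)$$
is admissible. It is divisible by $P$ exactly once, and we use it in place of $f$.

*Step 2: admissible elements are realized modulo $P^2$, up to factors prime to $P$.* Let $Z$ be the set of $y\in T$ such that $y_1,\dots,y_{m-1}$ are divisible by $P$. It satisfies $TZ\subseteq Z$. For $n$ large, a nontrivial element of $N_n^{m-1}$ acts nontrivially on $W_n^m\otimes K$. So Lemma 4.2 provides $z\in Z$ with $z_m$ not divisible by $P$.

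We claim that, for each admissible $f$, there are $x\in Z$ and $u\in T$, with $u_m$ not divisible by $P$, such that
$$x_m\equiv u_mz_mf\pmod{P^2}. \tag{6.1}$$
If $f=y_m$ with $y\in T$, take $x=zy$ and $u=1$. Next, suppose that $(x',u')$ and $(x'',u'')$ satisfy (6.1) for $f'$ and $f''$. By Proposition 3.4(2), there is $k$ such that
$$x=\big(\theta^2U_k\,x'u''\big)\boxplus\big(U_k\,x''u'(\theta H_1)^2\big)$$
lies in $T$. Formula (3.2) shows that $x\in Z$, and that the terms of $x_m$ with $0<i<m$ are divisible by $P^2$. The terms with $i=m$ and $i=0$ give (6.1) for $f'+f''$, with
$$u=U_k(\theta H_1)^2u'u''.$$
The claim follows by induction on the number of summands.

Applying (6.1) to the element $f$ of Step 1 gives $x\in T$ with $x_m$ divisible by $P$ but not by $P^2$, as required. ∎

*Proof of Theorem 1.1.* Combine Theorem 6.1 with Lemma 2.4. ∎

*Proof of Corollary 1.2.* Part (1) and the "only if" part of (2) are immediate. The "if" part is Krammer's theorem [16] that $L_{n,2}$ is faithful over $\mathbb R[t^{\pm1}]$ for real $0<q<1$. Indeed, when $q$ is algebraic and $t$ is transcendental, evaluation at $t$ is injective on Laurent polynomials over $\mathbb Q(q)$.

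For (3), Lemma 2.4 gives a nontrivial braid $\kappa$ on the first $n$ of the $2n$ strands that lies in the kernel. The diagram automorphism of $B_{2n}$ is conjugation by the half twist $\Delta$. So $\Delta\kappa\Delta^{-1}$ also lies in the kernel, and it is supported on the last $n$ strands. The product $\kappa\,\Delta\kappa\Delta^{-1}$ is a nontrivial symmetric braid in the kernel. ∎

We close with two consequences and a limitation. First, there are only finitely many algebraic numbers of bounded degree and height. So, if $L_{n,m}(q_n,\tau_n)$ is faithful for a fixed $m$ and all $n$, with $\tau_n$ algebraic, then the maximum of the degree and the height of $\tau_n$ tends to infinity.

Second, Ito and Wiest [11] proved Krammer's conjecture that the degrees in $q$ of a Lawrence–Krammer matrix determine the dual Garside length of the braid. By Theorem 1.1, their theorem fails for large $n$ after any algebraic specialization of $t$.

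Finally, the number of strands in Theorem 6.1 depends on $m$. The theorem therefore does not produce a braid acting trivially on a whole tensor power, and it does not decide whether the full Jones representation is faithful. For background on that problem, see [10].
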